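# Triviality Bounds Beyond the Lightest Higgs Boson

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We do not know whether the 125 GeV boson is the only scalar involved in breaking the weak interactions, and it would be useful to know how heavy its partners can be. In his Les Houches lectures [1], Chivukula combined the one-doublet triviality bound [2],

$$m^2\le M_0^2\equiv\frac{4\pi^2v^2}{3\ln(\Lambda/\mu)},\qquad \mu\approx m, \tag{1}$$

with the estimate $\Lambda\gtrsim7.5$ TeV from isospin violation, and found $m\lesssim550$ GeV. Here I show that the same scale controls the *heavier* scalars, for any number $N$ of doublets and any renormalizable potential that is bounded below.

Let $M$ be the one-doublet limit, from either triviality or unitarity. Let $\kappa_i$ be the $WW$ coupling of the neutral scalar of mass $m_i$, in standard model units. There are two main results.

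- The neutral scalars obey $\sum_i\kappa_i^2m_i^4\le M^2\sum_i\kappa_i^2m_i^2$. This implies eq. (1) and the known general rule $\sum_i\kappa_i^2m_i^2\le M^2$ [3–5]. For a 1% deficit in the Higgs coupling and $\Lambda=7.5$ TeV, it lowers the $N$-independent limit on a second Higgs boson from 3.9 TeV to 820 GeV.
- If every charged scalar is heavier than $M$, our vacuum is the unique global minimum. If CP or another global symmetry of the potential is spontaneously broken, one charged and three neutral scalars have masses at most $M$. For CP such states were known to have masses of order $v$, but with no explicit coefficient for general $N$ [6].

For unitarity these bounds are the best possible. For triviality with purely scalar running they are within 5% of the best possible. As in eq. (1), masses are computed at tree level and couplings run at one loop.

I first bound the quartic coupling in every field direction, and then derive the two results. I next construct models that saturate them, and close with what remains open.

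## 2. Models with Many Doublets

### 2.1 The Potential

Take doublets $\phi_1,\dots,\phi_N$ of hypercharge $\frac12$, and set $K_{ab}=\phi_b^\dagger\phi_a$. Gauge orbits correspond to non-negative Hermitian matrices $K$ of rank at most two, and rank two means that electromagnetism is broken. The general potential is

$$V={\rm Tr}(YK)+Q(K),$$

where $Q$ is a real quadratic form on Hermitian matrices, with bilinear form $Q(\cdot,\cdot)$. Such variables are a standard tool for comparing vacua [8,9]. Other scalars may be present, provided they have no vevs and do not mix with the doublets.

We assume **stability**: $Q(K)\ge0$ for all field values. This is needed only at the scale $\mu$ where masses are evaluated.

Collect the canonically normalized real fields into $x\in\mathbb R^{4N}$, so that $|x|^2=2\,{\rm Tr}K$. The quartic potential is then

$$V_4=\tfrac14\lambda(x)|x|^4,\qquad \lambda(x)=Q(K)/({\rm Tr}K)^2 .$$

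Throughout, $M$ and $M_c\le M$ are any numbers such that

$$2v^2\lambda(x)\le M^2\ \ \text{for all }x,\qquad \tfrac12v^2Q(P)\le M_c^2\ \ \text{for all rank-two projectors }P. \tag{2}$$

The second condition is the first restricted to $K\propto P$, so one may always take $M_c=M$.

### 2.2 The Scalar Masses

Let our vacuum be a neutral local minimum $K_0=\frac12v^2nn^\dagger$, with $|n|=1$, $v=246$ GeV and $Q(nn^\dagger)>0$. Define a Hermitian matrix $C$ by ${\rm Tr}(CX)={\rm Tr}(YX)+2Q(K_0,X)$. Stationarity means $Cn=0$, and therefore

$$V(K)-V(K_0)={\rm Tr}(CK)+Q(K-K_0). \tag{3}$$

A charged fluctuation $\chi$ gives $K=K_0+\chi\chi^\dagger$. Thus $C$ is the charged mass matrix. We write $m_\pm^2$ for its lowest eigenvalue orthogonal to $n$.

For neutral fluctuations put $\phi^0=(vn+z)/\sqrt2$, and regard $z\in\mathbb C^N$ as a real vector. Eq. (3) gives the mass matrix

$$\langle z,\mathcal Mz\rangle=z^\dagger Cz+\tfrac12v^2\,Q(zn^\dagger+nz^\dagger). \tag{4}$$

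The direction $z=in$ is eaten by the $Z$. The remaining eigenvectors $z_i$ have masses $m_1\le m_2\le\dots$ and couplings $\kappa_i={\rm Re}\,n^\dagger z_i$. Hence

$$\sum\kappa_i^2=1,\qquad\sum\kappa_i^2m_i^2=\langle n,\mathcal Mn\rangle,\qquad\sum\kappa_i^2m_i^4=|\mathcal Mn|^2. \tag{5}$$

## 3. Unitarity and Triviality in Every Direction

### 3.1 Unitarity

Fix a unit vector $x$, neutral or not. The vectors $x$ and $i\sigma^ax$ are orthonormal, and the $SU(2)_W$ orbit of $x$ is the whole unit sphere in their span. On this four-dimensional space $V_4$ is therefore the one-doublet quartic, with coupling $\lambda(x)$.

Consider the high-energy $s$-wave matrix generated by $V_4$. In the $O(4)$-singlet state built from these four fields, its expectation value is $-3\lambda(x)/8\pi$, as in the standard model [10]. If all its eigenvalues obey $|a_0|\le\frac12$, eq. (2) holds with

$$M^2=\frac{8\pi v^2}{3}\approx(712\ {\rm GeV})^2. \tag{6}$$

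### 3.2 The Landau Pole

Let $H$ be the Hessian of $V_4$ at $x$. Homogeneity gives $x\cdot\nabla V_4=\lambda$ and $x\cdot Hx=3\lambda$. If $J$ is a gauge generator with $J^2=-1$, then $V_4$ is constant on the circle $x\cos\theta+Jx\sin\theta$. Differentiating twice gives $Jx\cdot HJx=\lambda$. Keeping only the four diagonal entries belonging to $x$ and $i\sigma^ax$, we find

$${\rm Tr}H^2\ge12\lambda^2. \tag{7}$$

Additional scalars only increase the trace, a familiar effect in particular models [13].

When $K\propto P$ we have $\sum_b\phi_b^\dagger\sigma^a\phi_b=0$. The hypercharge direction $ix$ is then orthogonal to the other four, and 12 may be replaced by 13.

At the running scale $E$, put $\tau=\ln(E/\mu)/16\pi^2$, and let $T=\ln(\Lambda/\mu)/16\pi^2$. The general one-loop equation [11] is

$$\partial_\tau\lambda(x)=2\,{\rm Tr}H^2+6\,{\rm Tr}M_V^4-8\sum_fm_f^4+4(\Gamma x)\cdot\nabla V_4. \tag{8}$$

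Here $M_V$ and $m_f$ are the vector and Dirac-fermion masses in the unit background $x$. The matrix $\Gamma$ is $16\pi^2$ times the Landau-gauge anomalous dimension, and

$$x\cdot\Gamma x=2\sum_fm_f^2-\tfrac14(9g^2+3g'^2).$$

Suppose that between $\mu$ and $\Lambda$ we have $9g^2+3g'^2\le G$, and $m_f^2\le\bar y^2/2$ for all unit $x$. In the standard model $\bar y$ would be the top Yukawa coupling. No flavor structure is assumed.

We follow the largest coupling, $\ell(\tau)=\max_x\lambda(x)$, a device familiar from geometric flows [12]. It is locally Lipschitz, and its right derivative is at least $\partial_\tau\lambda$ at a maximizing $x$. At such a point the gradient along the doublets is $\ell x$. Eqs. (7) and (8) then give

$$\dot\ell\ge24\ell^2-G\ell+8\sum_fm_f^2(\ell-m_f^2).$$

If $\ell(0)$ exceeds both $\bar y^2/2$ and $G/24$, then $\ell$ increases and the last term stays non-negative. Integrating,

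$$\frac1{\ell(\tau)}\le\frac{24}G-\Big(\frac{24}G-\frac1{\ell(0)}\Big)e^{G\tau}.$$

If there is no Landau pole below $\Lambda$, the right side cannot vanish for $\tau<T$. Hence eq. (2) holds with

$$M^2=v^2\max\Big\{\bar y^2,\ \frac{G}{12\,(1-e^{-GT})}\Big\}. \tag{9}$$

Eq. (1) neglects gauge and Yukawa couplings. In that approximation each fixed direction obeys $\dot\lambda\ge24\lambda^2$, and those with $K\propto P$ obey $\dot\lambda\ge26\lambda^2$. We may then take

$$M^2=\frac{v^2}{12T}=M_0^2,\qquad M_c^2=\frac{12}{13}M_0^2. \tag{10}$$

## 4. The Second Higgs Boson

### 4.1 Two Doublets at a Time

Restrict $Q$ to the $2\times2$ Hermitian matrices $D$ supported on any complex plane in $\mathbb C^N$. If $\det D\ge0$, one of $\pm D$ is a field configuration, so $Q(D)\ge0$.

We now use the S-lemma [14]. It states that if $A$ and $A'$ are real quadratic forms, $A'$ is positive somewhere, and $A\ge0$ wherever $A'\ge0$, then $A-cA'\ge0$ everywhere for some $c\ge0$. In our case

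$$Q(D)=R(D)+c\det D,\qquad R\ge0,\qquad0\le\tfrac12cv^2\le M_c^2. \tag{11}$$

This is a form of Ivanov's two-doublet stability criterion [8]. The upper limit on $c$ follows by taking $D$ to be the projector on the plane.

Since $R\ge0$, its square root obeys the triangle inequality. On rank-one projectors $R=Q\le M^2/2v^2$. So if $D$ has eigenvalues $d_1,d_2$,

$$R(D)\le\frac{M^2}{2v^2}\big(|d_1|+|d_2|\big)^2. \tag{12}$$

Now let the plane be spanned by $n$ and a unit vector $u$ with $n^\dagger u=0$. Its physical neutral fluctuations form the three-dimensional real space

$$E_u=\{z=\xi n+\zeta u:\ \xi\in\mathbb R,\ \zeta\in\mathbb C\}.$$

The matrix $D=zn^\dagger+nz^\dagger$ has eigenvalues $\xi\pm|z|$. Thus $\det D=-|\zeta|^2$ and $|d_1|+|d_2|=2|z|$. Define an operator $B$ on $E_u$ by $\langle z,Bz\rangle=\frac12v^2R(D)$. Eqs. (4), (11) and (12) become

$$\langle z,\mathcal Mz\rangle=\Delta|\zeta|^2+\langle z,Bz\rangle,\qquad\Delta=u^\dagger Cu-\tfrac12cv^2,\qquad0\le B\le M^2. \tag{13}$$

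The mass parameters, however large, enter only through $\Delta$.

### 4.2 The Sum Rule

The vector $\mathcal Mn$ is orthogonal to the Goldstone direction, so it lies in some $E_u$. Choose that $u$. The $\Delta$ term in eq. (13) annihilates $n$, and hence $\mathcal Mn=Bn$. Since $0\le B\le M^2$ implies $B^2\le M^2B$, eq. (5) gives our first result:

$$\boxed{\ \sum_i\kappa_i^2m_i^4\le M^2\sum_i\kappa_i^2m_i^2\ } \tag{14}$$

For $N=1$ this reduces to $m\le M$.

Let the observed boson have mass $m_h\le M$ and coupling $\kappa$, with $\kappa^2<1$. Let $m_H$ be the lowest mass among the other states with $\kappa_i\ne0$. If $m_H>M$, eq. (14) requires

$$(1-\kappa^2)\,m_H^2(m_H^2-M^2)\le\kappa^2m_h^2(M^2-m_h^2).$$

In all cases, then,

$$m_H^2\le\frac{M^2}2+\sqrt{\frac{M^4}4+\frac{\kappa^2}{1-\kappa^2}\,m_h^2(M^2-m_h^2)}. \tag{15}$$

### 4.3 Comments

The Cauchy–Schwarz inequality turns eq. (14) into $\sum\kappa_i^2m_i^2\le M^2$. Rules of this type are due to Langacker and Weldon [3], and the unitarity version for $N$ doublets appears in [5]. They give the bound of Comelli and Espinosa [4],

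$$m_H^2\le\frac{M^2-\kappa^2m_h^2}{1-\kappa^2}. \tag{16}$$

This lets $m_H$ grow like $(1-\kappa^2)^{-1/2}$, while eq. (15) allows only $(1-\kappa^2)^{-1/4}$. The slower growth is known from the decoupling expansion [15], and two-doublet limits have been found numerically [16,17]. What is new in eq. (15) is an exact inequality that holds for every $N$ and every amount of mixing.

The table gives some values, rounded and in GeV. The triviality rows use eq. (9) with $\mu=M$ and the illustrative choices $G=4.2$ (the weak-scale value) and $\bar y=1$.

| Requirement | $M$ | Eq. (16), $\kappa=0.99$ | Eq. (15), $\kappa=0.99$ | Eq. (15), $\kappa=0.999$ |
|---|---|---|---|---|
| Unitarity | 712 | 4970 | 960 | 1490 |
| $\Lambda=7.5$ TeV | 565 | 3900 | 820 | 1310 |
| $\Lambda=100$ TeV | 393 | 2650 | 645 | 1060 |
| $\Lambda=10^{10}$ GeV | 246 | 1510 | 470 | 790 |

The restriction to doublet mixing cannot be dropped. Add a real singlet $S$ to the one-doublet model through $aS(\phi^\dagger\phi-v^2/2)+\frac12m_S^2S^2$. The quartic terms are unchanged, while the mass matrix is arbitrary apart from its entry $2\lambda v^2$. Eq. (16) can then be saturated.

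## 5. Light Scalars from a Second Vacuum

Miró, Nebot and Queiroz [6] showed that spontaneous CP violation leaves one charged and three neutral scalars near the weak scale for any $N$. They asked how far this extends to other potentials. Related results are known for exact symmetries [18] and for two doublets with two minima [7]. We now derive explicit bounds for all $N$, using no symmetry. Throughout, let

$$p={\rm Tr}[(1-nn^\dagger)K]\ge0 .$$

### 5.1 The Charged Scalar

Let $K$ be any field configuration, with largest eigenvalues $k_1\ge k_2\ge0$. The matrix $D=K-K_0$ has at most two positive eigenvalues and one negative one:

$$D=\alpha_1a_1a_1^\dagger+\alpha_2a_2a_2^\dagger-\gamma\,bb^\dagger .$$

The vectors are orthonormal and the coefficients are non-negative, with absent terms set to zero. Since $D\le K$, the min–max principle gives $\alpha_i\le k_i$.

Evaluating $\frac12[({\rm Tr}D)^2-{\rm Tr}D^2]$ in two ways,

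$$\alpha_1\alpha_2-\gamma(\alpha_1+\alpha_2)=k_1k_2-\tfrac12v^2p.$$

Therefore $\gamma(\alpha_1+\alpha_2)\le\frac12v^2p$.

Stability makes $Q$ non-negative on the positive part of $D$ and on $bb^\dagger$. It also gives

$$2Q(a_ia_i^\dagger,bb^\dagger)\le Q(a_ia_i^\dagger+bb^\dagger)\le2M_c^2/v^2.$$

Keeping only the cross terms in $Q(D)$, we obtain

$$Q(K-K_0)\ge-M_c^2\,p. \tag{17}$$

Since ${\rm Tr}(CK)\ge m_\pm^2p$, eq. (3) yields our second result:

$$\boxed{\ V(K)-V(K_0)\ge(m_\pm^2-M_c^2)\,{\rm Tr}[(1-nn^\dagger)K]\ } \tag{18}$$

If $p=0$, then $K=k\,nn^\dagger$ and $V(K)-V(K_0)=Q(nn^\dagger)(k-v^2/2)^2$. The only local minimum on this ray is $K_0$.

We conclude that **if $m_\pm>M_c$, our vacuum is the unique global minimum of the doublet potential**, up to gauge transformations. This covers charge-breaking configurations, which for $N\ge3$ can lie below a neutral local minimum [9].

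### 5.2 The Neutral Scalars

For $K$ supported on the plane of $n$ and $u$, we have $\det(K-K_0)=\det K-\frac12v^2p$. Eqs. (3) and (11) then give

$$V(K)-V(K_0)=\Delta\,p+R(K-K_0)+c\det K. \tag{19}$$

Suppose a neutral configuration $K_1\ne K_0$ has $V(K_1)\le V(K_0)$. It has $p>0$, and it is supported on one such plane. Eq. (19) forces $\Delta\le0$. By eq. (13), the mass matrix is then at most $M^2$ on the three-dimensional space $E_u$. The min–max principle and eq. (18) give

$$\boxed{\ m_\pm\le M_c,\qquad m_1\le m_2\le m_3\le M\ } \tag{20}$$

In particular, eq. (20) holds whenever CP or another symmetry acting on the doublets maps our vacuum to a gauge-inequivalent one. The column headed $M$ in the table is then a limit on all four masses.

### 5.3 Higher Minima

Now let $K_1\ne K_0$ be a local minimum of any depth, so that again $p>0$. Define $C_1$ at $K_1$ as $C$ was defined at $K_0$. Stationarity gives $C_1K_1=0$. Subtracting the two definitions, we find

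$${\rm Tr}(CK_1)+{\rm Tr}(C_1K_0)=-2Q(K_1-K_0). \tag{21}$$

If $K_1$ is neutral, then $C_1$ is its charged mass matrix and is non-negative. In the plane of the two vacua, eqs. (11) and (21) give $u^\dagger Cu\le cv^2$. Hence $\Delta\le\frac12cv^2\le M_c^2$, and

$$m_\pm^2\le2M_c^2,\qquad m_3^2\le M^2+M_c^2. \tag{22}$$

With eq. (6), both limits are 1007 GeV. Camacho *et al.* [7] found a limit of about 1 TeV in a numerical scan of two-doublet potentials. Eq. (22) proves that limit and extends it to all $N$.

If $K_1$ breaks charge, write $K_1=k_1e_1e_1^\dagger+k_2e_2e_2^\dagger$ with $k_1\ge k_2$. Let $\nu$ be the part of $n$ orthogonal to $e_1$ and $e_2$. The variation $\sqrt{k_2}\,e_2\to\sqrt{k_2}\,e_2+\epsilon\nu$ cannot lower $V$ at order $\epsilon^2$. Together with eqs. (11) and (12), this gives

$$-n^\dagger C_1n=-\nu^\dagger C_1\nu\le k_2\,Q(\nu e_2^\dagger+e_2\nu^\dagger)\le2k_2|\nu|^2M^2/v^2 .$$

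Also $p=\sum_ik_i(1-|e_i^\dagger n|^2)\ge2k_2|\nu|^2$. Thus $-{\rm Tr}(C_1K_0)\le\frac12M^2p$, and eqs. (17) and (21) give $m_\pm^2\le2M_c^2+\frac12M^2$.

Consequently, **if $m_\pm^2>\frac52M^2$, the doublet potential has no second local minimum of any kind.**

### 5.4 Other Representations

A weaker statement holds for arbitrary multiplets and arbitrary cubic couplings. We use the method of combining two trial directions [4], and keep only scalar couplings in the running. The entry $x\cdot Hx=3\lambda$ alone gives $\dot\lambda\ge18\lambda^2$. Hence $\lambda\le\bar\lambda\equiv1/18T$ in every direction.

Let $x_0$ be a neutral global minimum whose half-integer-isospin part $x_0^o$ is nonzero. Suppose $V$ has an orthogonal symmetry that preserves total isospin, fixes the $SU(2)_W$-singlet part of $x_0$, and maps $x_0$ to a different gauge orbit.

Let $x_1$ be the point of that orbit nearest to $x_0$, and put $w=x_1-x_0$. Both $w$ and $x_0^o$ are orthogonal to the gauge directions at $x_0$. We need three facts.

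1. The $W$ mass gives $v^2=\sum2[I(I+1)-I_3^2]\,v_I^2$, where $v_I$ is the length of the vev of each multiplet. So the non-singlet part of $x_0$ has length at most $v$. Averaging $|Ux_1-x_0|^2$ over $U\in SU(2)_W$ then shows that $|w|^2\le2v^2$.
2. The element $-1\in SU(2)_W$ reverses $x_1^o$, so minimality implies $|w^o|^2\le2|x_0^o|^2$. Since $|x_1^o|=|x_0^o|$, we have $w\cdot x_0^o=-\frac12|w^o|^2$. The cosine $\rho$ of the angle between $w$ and $x_0^o$ therefore obeys $\rho^2\le\frac12$.
3. On a line joining two global minima a distance $d$ apart, $V-V(x_0)=\frac14\lambda t^2(t-d)^2$. Apply this to $x_0-2x_0^o$ and to $x_1$. The mass-matrix entries along $x_0^o$ and $w$ then obey $h_{11}\le2\bar\lambda v^2$ and $h_{22}\le\bar\lambda v^2$.

The trace of the mass matrix on this plane is $(h_{11}+h_{22}-2\rho h_{12})/(1-\rho^2)$, with $h_{12}^2\le h_{11}h_{22}$. The two lightest physical real modes therefore satisfy

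$$m_1^2+m_2^2\le10\bar\lambda v^2=\tfrac{20}3M_0^2. \tag{23}$$

A second light scalar is thus unavoidable unless a singlet takes part in breaking the symmetry. Non-decoupling of this kind was previously found in a two-triplet model [20].

## 6. Models that Saturate the Bounds

Two doublets suffice, since heavy doublets without quartic couplings can always be added. Take

$$Q=\lambda_0(K_{11}^2+K_{22}^2)+\lambda_3K_{11}K_{22}+\lambda_4|K_{12}|^2+\lambda_5\,{\rm Re}(K_{12}^2) .$$

### 6.1 Two Families

**Family A** has $\lambda_0>0$, $\lambda_3=0$, $\lambda_4+\lambda_5=-2\lambda_0$ and $\lambda_5\le0$. Eq. (11) holds with $c=2\lambda_0$ and

$$R=\lambda_0(K_{11}-K_{22})^2-2\lambda_5({\rm Im}K_{12})^2 .$$

Choose $n=(\cos\beta,\sin\beta)$ and $u=(-\sin\beta,\cos\beta)$, and put $\tilde M^2=2\lambda_0v^2$. The matrix $Y$ can be chosen to give any $\beta$ and any $\Delta>0$. By eq. (19) the vacuum is then a global minimum. The CP-even mass terms are

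$$\langle z,\mathcal Mz\rangle=\Delta\zeta^2+\tilde M^2(\xi\cos2\beta-\zeta\sin2\beta)^2 .$$

On this block $B^2=\tilde M^2B$, so eq. (14) is an equality with $\tilde M$ in place of $M$. Any masses $m_h<\tilde M<m_H$ are obtained from

$$\Delta=m_h^2+m_H^2-\tilde M^2,\qquad\cos^22\beta=\frac{m_h^2m_H^2}{\tilde M^2\Delta}<1 .$$

As $m_H$ varies, $\kappa^2$ takes every value between 0 and 1, and eq. (15) is an equality too.

**Family B** has $\lambda_5=0$ and $Y=-\lambda_0v^2\,\mathbb 1$. Up to a constant,

$$V=\lambda_0({\rm Tr}K-v^2/2)^2+(\lambda_3-2\lambda_0)K_{11}K_{22}+\lambda_4|K_{12}|^2 .$$

Let $\lambda_3$ and $\lambda_3+\lambda_4$ both exceed $2\lambda_0>0$. The global minima are $n=(1,0)$ and $n=(0,1)$, and the exchange symmetry is spontaneously broken. The charged mass is given by $m_\pm^2=(\lambda_3/2-\lambda_0)v^2$. Two neutral states have squared mass $m_\pm^2+\lambda_4v^2/2$, and the third has $2\lambda_0v^2$.

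### 6.2 Unitarity

Tree-level unitarity bounds each of the following by $8\pi$ in magnitude [21]:

$$6\lambda_0\pm(2\lambda_3+\lambda_4),\quad2\lambda_0\pm\lambda_4,\quad2\lambda_0\pm\lambda_5,\quad\lambda_3+2\lambda_4\pm3\lambda_5,\quad\lambda_3\pm\lambda_4,\quad\lambda_3\pm\lambda_5 .$$

For small $\epsilon>0$, substitution shows that three choices of $(\lambda_0,\lambda_3,\lambda_4,\lambda_5)$ are allowed.

- The point $\frac{4\pi}3(1,0,0,-2)$ is in family A and has $\tilde M=M$.
- The point $(\epsilon,\frac{16\pi}3-4\epsilon,-\frac{8\pi}3+2\epsilon,0)$ is in family B and has $m_\pm^2=M^2-3\epsilon v^2$.
- The point $(\epsilon,\frac{8\pi}3-2\epsilon,\frac{8\pi}3-2\epsilon,0)$ is in family B and has $m_2^2=m_3^2=M^2-3\epsilon v^2$.

Under tree-level unitarity and stability, therefore, **eq. (15) is optimal for every $\kappa$, and the constants in eq. (20) are optimal.** Even with $m_1$ fixed at 125 GeV, the last two examples reach 695 GeV.

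### 6.3 Triviality

With only scalar couplings, eq. (8) gives the usual two-doublet equations

$$\begin{aligned}
\dot\lambda_0&=24\lambda_0^2+2\lambda_3^2+2\lambda_3\lambda_4+\lambda_4^2+\lambda_5^2,\\
\dot\lambda_3&=24\lambda_0\lambda_3+8\lambda_0\lambda_4+4\lambda_3^2+2\lambda_4^2+2\lambda_5^2,\\
\dot\lambda_4&=(8\lambda_0+8\lambda_3+4\lambda_4)\lambda_4+8\lambda_5^2,\\
\dot\lambda_5&=(8\lambda_0+8\lambda_3+12\lambda_4)\lambda_5 .
\end{aligned}$$

First start in family A with $\lambda_4=\lambda_5=-\lambda_0$. The relation $\lambda_4=\lambda_5$ is preserved. Put $r=\lambda_3/\lambda_0$, $s=\lambda_4/\lambda_0$ and $q=2(r^2+rs+s^2)$. Then

$$\dot\lambda_0=(24+q)\lambda_0^2,\qquad\frac{\dot r}{\lambda_0}=8s+4r^2+4s^2-rq,\qquad\frac{\dot s}{\lambda_0}=s(-16+8r+12s-q).$$

The flow cannot leave the triangle $r\le0$, $s\le0$, $r+s\ge-1$. On its three sides we have, respectively, $\dot r\le0$, $\dot s=0$, and $(\dot r+\dot s)/\lambda_0=4-8s+12s^2+q>0$.

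In the triangle $q\le2$, so $\dot\lambda_0\le26\lambda_0^2$. The initial value $\lambda_0=1/26T$ therefore gives no pole below $\Lambda$, and it has $\tilde M^2=\frac{12}{13}M_0^2$. At no value of $\kappa$ can $M_0$ in eq. (15) be lowered by more than 4%.

Next start in family B. Put $\Sigma=2\lambda_0+\lambda_3$, and now let $r=\lambda_0/\Sigma$ and $s=\lambda_4/\Sigma$. Then

$$\dot\Sigma=f\,\Sigma^2,\qquad f=\tfrac{13}2+32(r-\tfrac18)^2+(1+2s)^2,$$

$$\dot r/\Sigma=(1-4r)\,[2(1-2r)^2+2s+s^2],\qquad\dot s/\Sigma=-s\,(32r^2+4s^2).$$

Begin at $s=-\frac12$ and small $r>0$. The rectangle $0\le r\le\frac14$, $-\frac12\le s\le0$ is invariant. Within it, $d\ln|s|/d\ln\Sigma\ge-6/13>-1/2$.

Write $\eta=\Sigma(0)/\Sigma$. It follows that $2|s|\ge\sqrt\eta$, and hence $f\le7+(1-\sqrt\eta)^2$. The pole occurs at

$$\tau_*=\frac1{\Sigma(0)}\int_0^1\frac{d\eta}f\ \ge\ \frac1{\Sigma(0)\int_0^1f\,d\eta}\ \ge\ \frac6{43\,\Sigma(0)} .$$

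So $\Sigma(0)=6/43T$ is allowed, and as the initial $r\to0$ it gives $m_\pm^2\to\frac{36}{43}M_0^2$. The upper bound from eqs. (10) and (20) is $\frac{36}{39}M_0^2$. The two masses differ by less than 5%.

Finally, two uncoupled doublets with $\lambda_0=1/24T$ break their relative phase symmetry. They have $m_3\to M_0$ as one vev becomes small, so the neutral bound in eq. (20) cannot be lowered.

## 7. What Has Been Gained, and What Is Left?

A lower limit on $\Lambda$ constrains much more than the lightest scalar. For any number of doublets:

- A deficit in the $hWW$ coupling requires a second neutral boson obeying eq. (15).
- A broken symmetry, or a deeper neutral vacuum, requires one charged and three neutral scalars no heavier than the one-doublet limit.
- A charged spectrum above that limit guarantees that our vacuum is the global minimum.

These statements concern tree-level masses, and loop corrections will be sizeable near the unitarity limit. Two-doublet studies with extra input quote smaller numbers, which the bounds here do not replace. Examples are 435 GeV for the charged scalar under spontaneous CP violation, using one-loop unitarity [19], and about 800 GeV for the lightest extra scalar at $\kappa=0.99$, using a softly broken $Z_2$ and precision data [17].

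Extending such refinements to all $N$ remains open. So does closing the few-percent gaps of section 6.3 and finding the best constants in sections 5.3 and 5.4.

## References

1. R.S. Chivukula, *Models of Electroweak Symmetry Breaking*, hep-ph/9803219.
2. N. Cabibbo et al., Nucl. Phys. B158 (1979) 295; R. Dashen and H. Neuberger, Phys. Rev. Lett. 50 (1983) 1897.
3. P. Langacker and H.A. Weldon, Phys. Rev. Lett. 52 (1984) 1377; H.A. Weldon, Phys. Lett. B146 (1984) 59.
4. D. Comelli and J.R. Espinosa, Phys. Lett. B388 (1996) 793.
5. M.P. Bento, H.E. Haber, J.C. Romão and J.P. Silva, arXiv:1708.09408.
6. C. Miró, M. Nebot and D. Queiroz, Phys. Rev. D111 (2025) L111703; see also J.M. Camacho et al., arXiv:2605.15270.
7. J.M. Camacho, C. Miró, M. Nebot and T. Tobarra, arXiv:2606.02710.
8. I.P. Ivanov, Phys. Rev. D75 (2007) 035001; D77 (2008) 015017.
9. A. Barroso, P.M. Ferreira, R. Santos and J.P. Silva, Phys. Rev. D74 (2006) 085016.
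10. B.W. Lee, C. Quigg and H.B. Thacker, Phys. Rev. D16 (1977) 1519.
11. S. Coleman and E. Weinberg, Phys. Rev. D7 (1973) 1888; M.E. Machacek and M.T. Vaughn, Nucl. Phys. B249 (1985) 70.
12. R.S. Hamilton, J. Diff. Geom. 24 (1986) 153.
13. R.S. Chivukula, M.J. Dugan and M. Golden, hep-ph/9406281.
14. I. Pólik and T. Terlaky, SIAM Rev. 49 (2007) 371. The lemma is due to V.A. Yakubovich.
15. H.E. Haber and Y. Nir, Nucl. Phys. B335 (1990) 363; J.F. Gunion and H.E. Haber, Phys. Rev. D67 (2003) 075019.
16. D. Kominis and R.S. Chivukula, Phys. Lett. B304 (1993) 152; S. Kanemura and K. Yagyu, Phys. Lett. B751 (2015) 289.
17. S. Blasi, S. De Curtis and K. Yagyu, arXiv:1707.05273.
18. F. Faro, J.C. Romão and J.P. Silva, Eur. Phys. J. C80 (2020) 635; M. Nebot, Phys. Rev. D102 (2020) 115002.
19. U. Nierste, M. Tabet and R. Ziegler, Phys. Rev. Lett. 125 (2020) 031801.
20. P.M. Ferreira, B.L. Gonçalves and F.R. Joaquim, arXiv:2109.13179.
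21. S. Kanemura, T. Kubota and E. Takasugi, Phys. Lett. B313 (1993) 155; I.F. Ginzburg and I.P. Ivanov, Phys. Rev. D72 (2005) 115010.
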